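\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{theoremA}{Theorem}
\newtheorem{conjectureA}{Conjecture}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\renewcommand{\theconjectureA}{\Alph{conjectureA}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Alb}{Alb}

\title[Quadratic twists with a point of almost minimal height]{Quadratic twists with a point of almost minimal height: a corrected asymptotic formula in a longer range}
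\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the square-free $d\le X$ for which the $d$-th quadratic twist of a fixed elliptic curve has a nontorsion rational point of canonical height at most $(1/8+\alpha)\log d$. Petit stated an asymptotic formula for $\alpha<1/120$. We show that it lacks a factor $\log X$, and we prove the correct formula for $\alpha\le1/32$. For curves with full rational $2$-torsion we reach $\alpha\le 1/24$, where the formula stops being valid. We also determine the order of magnitude for $\alpha\le1/8$, and show that it can change as soon as $\alpha>1/8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a nonsquare integer $d\ge2$, the fundamental solution $\epsilon_d$ of the Pell equation $x^2-dy^2=1$ exceeds $d^{1/2}$. Hooley \cite{Ho} studied how often it is not much larger, through the number $S_\alpha(X)$ of nonsquare $d\le X$ with $\epsilon_d\le d^{1/2+\alpha}$.

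\begin{theoremA}[Hooley]\label{thm:A}
For $\alpha\in(0,1/2]$ one has $S_\alpha(X)\sim 4\pi^{-2}\alpha^2X^{1/2}(\log X)^2$.
\end{theoremA}

He predicted the same order of magnitude for all $\alpha>0$. See Fouvry \cite{Fo} for lower bounds when $\alpha>1/2$.

The question has a counterpart for elliptic curves. Fix $F(x)=x^3+Ax+B\in\Z[x]$ with discriminant $\Delta\ne0$, and let $\lambda$ be its number of irreducible factors. Let $E$ be the curve $y^2=F(x)$ and, for square-free $d\ge1$, let $E_d$ be the twist $dy^2=F(x)$. We normalise the canonical height by $\hat h(P)=\frac12h(x(P))+O(1)$. Let $\log\eta_d(A,B)$ be the least canonical height of a nontorsion point of $E_d(\Q)$, with $\eta_d(A,B)=\infty$ if there is none. One has $\eta_d(A,B)\gg d^{1/8}$ (see \cite{LB}), which leads to the counting function
\[
\cN_\alpha(A,B;X)=\#\{d\le X\text{ square-free}:\eta_d(A,B)\le d^{1/8+\alpha}\}.
\]
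The following prediction is recorded in \cite[Conjecture 1]{Pe}.

\begin{conjectureA}[Le Boudec]\label{conj:A}
For each $\alpha>0$, the quantity $\cN_\alpha(A,B;X)$ is asymptotic to a positive constant times $X^{1/2}(\log X)^{\lambda}$.
\end{conjectureA}

The main theorem of Petit \cite{Pe} asserts this for $\alpha<1/120$, and we know of no later extension. The power of the logarithm is, however, too small by one. The problem concerns the square divisors of the quartic form
\[
G(x,t)=t(x^3+Axt^2+Bt^3).
\]
Each of its $\kappa=\lambda+1$ irreducible factors contributes a logarithm, as do the two factors of $x^2-1$ in Theorem \ref{thm:A}. In \cite[Section 3.3]{Pe}, the contribution of the factor $t$ is hidden in a triple integral $\Omega(\alpha)$, which is treated as a constant but diverges. Indeed, in the notation used there, its slice at a small value of $u$ contains a region of area $\asymp1/u$ on which $t\asymp u^{1/2}$ and $v\asymp u^{-3/2}$.

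To state the correct formula, put $T_2=\#E(\Q)[2]$ and
\[
\sigma_\infty=\int_{F(x)>0}\frac{dx}{\sqrt{F(x)}},\qquad
\sigma_p=\int_{\Z_p^2\setminus p\Z_p^2}p^{\lfloor v_p(G(\ba))/2\rfloor}\,d\ba,
\]
\[
\mathfrak S=\prod_p\Bigl(1-\frac1p\Bigr)^{\kappa}\sigma_p,\qquad
c_{A,B}=\frac{4^\kappa\sigma_\infty\mathfrak S}{2T_2\,\kappa!}>0,
\]
where the primes are taken in increasing order.

\begin{theorem}\label{thm:1}
Let $\alpha\in(0,1/32]$. As $X\to\infty$, one has
\begin{equation}\label{eq:main}
\cN_\alpha(A,B;X)\sim c_{A,B}\,\alpha^{\lambda+1}X^{1/2}(\log X)^{\lambda+1}.
\end{equation}
\end{theorem}

By monotonicity in $\alpha$, Conjecture \ref{conj:A} is thus false for every curve and every $\alpha$. A different method goes further when the $2$-torsion is rational.

\begin{theorem}\label{thm:2}
If $\lambda=3$, then \eqref{eq:main} holds for all $\alpha\in(0,1/24]$.
\end{theorem}

Our last result describes what happens for larger $\alpha$.

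\begin{theorem}\label{thm:3}
\begin{enumerate}
\item For every $E$ and every $\alpha\in(0,1/8]$, one has $\cN_\alpha(A,B;X)\asymp X^{1/2}(\log X)^{\lambda+1}$.
\item For every $E$ and every $\alpha\in(1/24,1/16]$, the left-hand side of \eqref{eq:main} divided by the right-hand side has upper limit less than $1$.
\item For the curve $y^2=x^3+x$, which has $\lambda=2$, and every $\alpha>1/8$, one has $\cN_\alpha(1,0;X)\gg X^{1/2}(\log X)^4$.
\end{enumerate}
\end{theorem}

So the endpoint $1/24$ in Theorem \ref{thm:2} cannot be increased, and neither can the endpoint $1/8$ in part (1). In particular, Conjecture \ref{conj:A} remains false in general with $\lambda+1$ in place of $\lambda$. The full analogue of Theorem \ref{thm:A} would be an asymptotic formula, with a suitably modified constant, for all $\alpha\le1/8$. We do not prove this. Beyond the ranges of Theorems \ref{thm:1} and \ref{thm:2}, we cannot show that twists with two independent small points are negligible.

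\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects auxiliary results. In Section \ref{sec:modified} we count points rather than twists, as Hooley and Petit do. For this we use the lattices attached to the square divisors of $G$, as in Greaves \cite{Gr} and Rubin--Silverberg \cite{RS}.

It then remains to discard the twists with two essentially different small points. In Section \ref{sec:thm1} we follow Petit in placing such pairs on quartic surfaces. We apply Salberger's global determinant method \cite{Sa}, with an extra saving at the primes of bad reduction that is akin to the saving from large coefficients in Walsh \cite{Ws}.

Section \ref{sec:thm2} proves Theorem \ref{thm:2}. An auxiliary polynomial in the manner of Roth \cite{Ro} gives an algebraic relation between the second points on many different twists. We then show that this relation forces the second point to be a rational function of the first. One step iterates a theorem of Broberg on varieties of large degree, an idea taken from Ellenberg, Lawrence and Venkatesh \cite{ELV}.

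\section{Preliminaries}\label{sec:prelim}

Implied constants may depend on $A$, $B$, $\epsilon$ and on the other fixed parameters, unless we say otherwise. We take $X$ large and write
\[
\cM=X^{1/2}(\log X)^\kappa,\qquad H_Y=X^{1/4}Y^{1/2},\qquad N_Y=H_Y^2/Y^2=X^{1/2}/Y.
\]

\subsection{Points and vectors}
For a primitive vector $\ba=(x,t)\in\Z^2$ with $G(\ba)>0$, write $G(\ba)=d(\ba)Y(\ba)^2$ with $d(\ba)$ square-free and $Y(\ba)\ge1$. Put $P_\ba=(x/t,Y(\ba)/t^2)\in E_{d(\ba)}(\Q)$. This matches the pairs $\pm\ba$ having $d(\ba)=d$ with the pairs $\pm P$ in $E_d(\Q)\setminus E_d[2]$. The isomorphism $E_d\simeq E$ over $\Q(\sqrt d)$ preserves $x$ and $\hat h$. Hence, uniformly in $\ba$,
\begin{equation}\label{eq:height}
\hat h(P_\ba)=\tfrac12\log|\ba|+O(1),\qquad |\ba|^4\gg d(\ba)Y(\ba)^2.
\end{equation}
In particular, only finitely many $P_\ba$ are torsion points.

\begin{lemma}\label{lem:fibre}
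For $d\le X$, there are $O(X^\epsilon)$ vectors $\ba$ with $d(\ba)=d$ and $|\ba|\le X$.
\end{lemma}

\begin{proof}
By $2$-descent, $E_d(\Q)$ has rank $r\ll\omega(d)+1\ll\log 3d/\log\log3d$. By \eqref{eq:height}, its torsion is bounded and its nontorsion points have height $\gg\log3d$. Packing balls in the Mordell--Weil lattice gives the bound $O((C\log X/\log3d)^{r/2})$ for a constant $C$, and this is $O(X^\epsilon)$.
\end{proof}

\subsection{Lattices attached to square divisors}
A \emph{lattice of level $Y$} is a lattice $\Lambda=\Z\xi+Y^2\Z^2$, where $\xi\in\Z^2$ is primitive and $Y^2\mid G(\xi)$. It consists of the $\ba$ with $Y^2\mid\det(\ba,\xi)$, it has index $Y^2$, and $G/Y^2$ is an integral form on it. These lattices correspond to the zeros of $G$ in $\PP^1(\Z/Y^2\Z)$. Each primitive $\ba$ with $Y^2\mid G(\ba)$ lies in exactly one of them.

Their number $\rho(Y)$ is multiplicative. Let $f$ run over the primitive irreducible factors of $G$, and let $r_f(p)$ be the number of zeros of $f$ in $\PP^1(\mathbb F_p)$. Hensel's lemma gives $\rho(p^k)\ll1$, and $\rho(p^k)=\sum_fr_f(p)\le4$ for $p\nmid\Delta$ and $k\ge1$. Thus $\rho(Y)\ll Y^\epsilon$. By the prime ideal theorem and the usual upper bound for multiplicative functions,
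\begin{equation}\label{eq:rho}
\sum_{Y\le Z}\rho(Y)\ll Z(\log Z)^{\kappa-1},\qquad\sum_{Y\le Z}\frac{\rho(Y)}Y\ll(\log Z)^\kappa\qquad(Z\ge2).
\end{equation}

Put $y_f=\gcd(Y^2,f(\xi))^{1/2}$, so that $y_f^2$ divides the values of $f$ on $\Lambda$. The pairwise greatest common divisors of the $f(\xi)$ are bounded, so $\prod_fy_f\asymp Y$. Let $\beta_p(\Lambda)$ be the proportion of $\ba\in\Lambda\otimes\Z_p$ such that
\begin{equation}\label{eq:local}
\ba\notin p\Z_p^2\qquad\text{and}\qquad p^2\nmid G(\ba)/Y^2.
\end{equation}
It is $1-O(p^{-2})$ if $p\nmid Y$ and $1-O(p^{-1})$ if $p\mid Y$. Set $\beta(\Lambda)=\prod_p\beta_p(\Lambda)$.

\begin{lemma}\label{lem:tauber}
Let $\mathcal D\subset[0,\infty)^\kappa$ be a bounded polytope. Summing over the lattices of all levels with $(\log y_f/\log X)_f\in\mathcal D$, one has
\[
\sum_\Lambda\frac{\beta(\Lambda)}Y=(\mathfrak S\vol\mathcal D+o(1))(\log X)^\kappa.
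\]
The same holds with $1$ in place of $\beta(\Lambda)$ and another constant in place of $\mathfrak S$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $L(\mathbf s)=\sum_\Lambda\beta(\Lambda)Y^{-1}\prod_fy_f^{-s_f}$, summed over all lattices, is an Euler product. Its factor at $p$ equals $\sigma_p$ at $\mathbf s=0$. For $s_f\ge0$ this factor is continuous and equal to $1+\sum_fr_f(p)p^{-1-s_f}+O(p^{-2})$.

Let $\zeta_f=\prod_p\zeta_{f,p}$ be the zeta function of the number field defined by $f$. Its residue at $1$ is $\prod_p(1-1/p)\zeta_{f,p}(1)$. The product for $L(\mathbf s)/\prod_f\zeta_f(1+s_f)$ converges uniformly, so $L(\mathbf s)\sim\mathfrak S/\prod_fs_f$ as $\mathbf s\to0$. For fixed $s_f>0$, it follows that $(\log X)^{-\kappa}L(\mathbf s/\log X)$ tends to $\mathfrak S$ times the Laplace transform of Lebesgue measure on $[0,\infty)^\kappa$. The continuity theorem for Laplace transforms of positive measures gives the first claim. The second is proved in the same way.
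\end{proof}

\subsection{Bounds for rational points}
We use the following known results. Heights are multiplicative here.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item \emph{(\cite[Theorem 3]{HB})} Let $B_1,B_2,B_3\ge1$. An irreducible ternary form over $\Q$ of degree $e$ has $O_{e,\epsilon}((B_1B_2B_3)^{1/e+\epsilon}T^{-1/e^2})$ primitive zeros with $|x_i|\le B_i$. Here $T$ is the largest value at $(B_1,B_2,B_3)$ of a monomial occurring in the form.
\item \emph{(\cite[Theorem 1]{BCK})} An irreducible curve of degree $e$ in $\PP^3_\Q$ has $O_\epsilon(e^2H^{2/e+\epsilon})$ rational points of height at most $H$.
\item \emph{(\cite{Br}, as stated in \cite[Section 2]{ELV})} Let $Z\subset\PP^r_\Q$ be irreducible, of dimension $n\ge1$ and degree $e$. Its rational points of height at most $H$ lie on $O_{r,e}(H^{(n+2)/e^{1/n}})$ proper subvarieties over $\Q$ of degree $O_{r,e}(1)$.
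\item \emph{(\cite{Wk})} Let $\Psi(n,T)\in\Q[n,T]$ be irreducible of degree $e$, with degree at least $2$ in $T$. There are $O_{e,\epsilon}(N^{1/2}(NH)^\epsilon)$ positive integers $n\le N$ for which $\Psi(n,T)$ has a rational root of height at most $H$.
\item \emph{(\cite[Section 9.7]{Se})} A fixed thin subset of $\PP^1(\Q)$ has $O(H)$ points of height at most $H$.
\end{enumerate}
\end{proposition}

The bound in \cite{Wk} involves a power of the logarithm of the height of $\Psi$. By \cite[Theorem 4]{HB}, that height is $\ll_e(NH)^{O_e(1)}$ as soon as there are more than $e^2$ solutions, which gives the form stated in (4).

\section{A modified counting function}\label{sec:modified}

As in \cite{Pe}, let $\cN_\alpha^*(X)$ count the pairs $(d,P)$ where $d\le X$ is square-free, $P\in E_d(\Q)$ is nontorsion and $\exp\hat h(P)\le d^{1/8+\alpha}$. The points of $\pm P+E_d(\Q)[2]$ all have the same height, so
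\begin{equation}\label{eq:upper}
2T_2\,\cN_\alpha(A,B;X)\le\cN_\alpha^*(X).
\end{equation}

\begin{proposition}\label{prop:star}
For $\alpha\in(0,1/8]$ one has $\cN^*_\alpha(X)\ll\cM$. For $\alpha\in(0,1/16]$ one has $\cN_\alpha^*(X)\sim2T_2\,c_{A,B}V(\alpha)\cM$, where
\[
V(\alpha)=\alpha^\kappa-T_2(3/4)^{\kappa-1}\max(\alpha-1/24,0)^\kappa.
\]
\end{proposition}

\subsection{Framing the quantity $\cN^*_\alpha(X)$}
Fix $\theta>0$ and $R\ge2$, and put
\[
\cR=\{\mathbf u\in\mathbb R^2:1/R\le G(\mathbf u)\le1,\ |\mathbf u|\le R\}.
\]
Let $\cG$ be the set of primitive $\ba$ with $G(\ba)>0$, $Y(\ba)\le X^\theta$ and $\ba\in H_{Y(\ba)}\cR$. These vectors satisfy $X/R\le d(\ba)\le X$.

\begin{lemma}\label{lem:frame}
Let $\theta<4\alpha\le1/2$. For large $X$ one has $\cN^*_\alpha(X)\ll\cM$ and
\[
0\le\cN_\alpha^*(X)-\#\cG\ll(R^{-1/2}+4\alpha-\theta)\cM+X^{4\alpha}(\log X)^\kappa,
\]
with implied constants independent of $R$ and $\theta$.
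\end{lemma}

\begin{proof}
We regard $\cN^*_\alpha(X)$ as counting vectors $\ba$. By \eqref{eq:height}, it counts all of $\cG$, and every vector it counts has $|\ba|\le X$ and $Y(\ba)\ll X^{4\alpha}$.

If $|G(\mathbf u)|\le1$ and $1\le T\le|\mathbf u|\le2T$, then $\mathbf u$ is within $O(T^{-3})$ of a real line on which $G$ vanishes. These $\mathbf u$ are therefore covered by at most four parallelograms of area $O(T^{-2})$ centred at the origin. A centred parallelogram of area $a$ contains $O(1+a/Y^2)$ primitive vectors of a lattice of index $Y^2$ \cite[Lemma 1(vii)]{HB}. We rescale and sum over dyadic ranges. For $1\le Z\le X$ and $T\ge0$, a lattice of level $Y$ then contains
\[
\ll Z^{1/2}Y^{-1}(1+T)^{-2}+\log X
\]
primitive $\ba$ with $|G(\ba)|\le ZY^2$ and $TZ^{1/4}Y^{1/2}\le|\ba|\le X$.

Taking $(Z,T)=(X,0)$ and using \eqref{eq:rho} gives the first bound. A counted vector outside $\cG$ has $Y(\ba)>X^\theta$, or $d(\ba)<X/R$, or $|\ba|>RH_{Y(\ba)}$. The choices $(Z,T)=(X,0)$, $(X/R,0)$ and $(X,R)$ in these three cases give the second bound.
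\end{proof}

\subsection{Asymptotic behavior of $\#\cG$}
Let $\mathcal D_\theta$ be the set of $(u_f)\in[0,\infty)^\kappa$ whose sum $u$ satisfies $u\le\theta$, and such that $4u_f\le 1/2+u$ for each of the $T_2$ linear factors $f$.

\begin{lemma}\label{lem:G}
If $\theta<1/4$, then $\#\cG\sim\mathfrak S\vol(\cR)\vol(\mathcal D_\theta)\cM$.
\end{lemma}

\begin{proof}
For each lattice $\Lambda$ of level $Y\le X^\theta$, we must count the $\ba\in\Lambda\cap H_Y\cR$ that satisfy \eqref{eq:local} for all $p$. Fix $0<\delta<1/4-\theta$. If $y_f^2>H_YX^\delta$ for a linear factor $f$, there is no such $\ba$, since $y_f^2\mid f(\ba)\ne0$. Any lattice contributes $O(N_Y)$. So by Lemma \ref{lem:tauber}, the lattices with $H_YX^{-\delta}<y_f^2\le H_YX^\delta$ for some linear $f$ contribute $O(\delta\cM)$ in all.

Suppose now that $y_f^2\le H_YX^{-\delta}$ for all linear $f$. Let $\mu_1\le\mu_2$ be the successive minima of $\Lambda$, so that $\mu_1\mu_2\asymp Y^2$. We claim that
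\begin{equation}\label{eq:minima}
\mu_2\le H_YX^{-\delta/2},\qquad\text{and hence}\qquad H_Y/\mu_1\ll N_YX^{-\delta/2}.
\end{equation}
Otherwise a shortest vector $\mathbf v$ has $|\mathbf v|\ll Y^2X^{\delta/2}/H_Y$, whence $G(\mathbf v)\ll Y^6X^{2\delta-1}=o(Y^2)$. As $Y^2\mid G(\mathbf v)$, some linear $f$ vanishes at $\mathbf v$. Write $\mathbf v=c\mathbf w$ with $\mathbf w$ primitive. Then $Y^2$ divides $\det(\mathbf v,\xi)=\pm cf(\xi)$. So $|c|\ge Y^2/y_f^2\ge Y^2X^\delta/H_Y$, a contradiction.

Fix $z>|\Delta|$. The conditions \eqref{eq:local} for $p\le z$ are periodic modulo $(\prod_{p\le z}p^2)\Lambda$. By \eqref{eq:minima}, this lattice has a fundamental domain of diameter $o(H_Y)$. The number of $\ba\in\Lambda\cap H_Y\cR$ satisfying them is therefore, uniformly in $\Lambda$,
\[
\bigl(\beta(\Lambda)\vol\cR+O(e(Y))+o(1)\bigr)N_Y,\qquad\text{where}\quad e(Y)=\frac1z+\sum_{p\mid Y,\ p>z}\frac1p.
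\]

We next remove the vectors lying in $p\Z^2$ for some $p>z$. If $p\nmid Y$, they lie in $p\Lambda\setminus\{0\}$ and number $O(N_Y/p^2+H_Y/(p\mu_1))$, with $p\ll H_Y$. If $p\mid Y$, they lie in a sublattice of index $p$ and number $O(N_Y/p+H_Y/\mu_1)$. By \eqref{eq:minima}, the total is absorbed by the error terms above. Since $\rho(pY)\le4\rho(Y)$ for $p>z$, we have $\sum_Y\rho(Y)e(Y)N_Y\ll\cM/z$.

It remains to remove the primitive $\ba$ with $(pY)^2\mid G(\ba)$ for some $p>z$. Each lies in a lattice of level $pY$, so those with $pY\le X^{1/2-\delta}$ contribute
\[
\ll\sum_{Y}\sum_{z<p\le X^{1/2-\delta}/Y}\rho(pY)\Bigl(\frac{N_Y}{p^2}+1\Bigr)\ll\frac{\cM}z+X^{1/2-\delta+\epsilon}.
\]
The others have $d(\ba)\le X/p^2\le X^{2\theta+2\delta}$. By Lemma \ref{lem:fibre} and the divisor bound, they give $O(X^{2\theta+2\delta+\epsilon})=o(\cM)$ pairs $(\ba,Y)$. We sum the main terms by Lemma \ref{lem:tauber}, and then let $z\to\infty$ and $\delta\to0$.
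\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:star}]
As $R\to\infty$, $\vol\cR$ tends to the area of $\{0<G\le1\}$. The substitution $x=tx'$ shows that this area is $\sigma_\infty$. For $\theta\le1/4$, the set $\mathcal D_\theta$ is a simplex of volume $\theta^\kappa/\kappa!$ with $T_2$ disjoint pieces removed. Each piece is given by $u_f>1/6+\frac13\sum_{g\ne f}u_g$ and has volume $(3/4)^{\kappa-1}\max(\theta-1/6,0)^\kappa/\kappa!$. Thus $\vol\mathcal D_\theta=4^\kappa V(\theta/4)/\kappa!$. Now combine Lemmas \ref{lem:frame} and \ref{lem:G}, and let $\theta\to4\alpha$ and $R\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:3}}\label{sec:thm1}

From now on $\theta<1/4$. We call $\bb\in\cG$ a \emph{partner} of $\ba\in\cG$ if $d(\ba)=d(\bb)$ and $P_\bb\not\equiv\pm P_\ba$ modulo $2$-torsion. Let $\cQ$ be the number of $\ba\in\cG$ that have a partner. At most $2T_2$ vectors without a partner share a value of $d$. So for $\theta<4\alpha$,
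\begin{equation}\label{eq:sandwich}
\#\cG-\cQ\le2T_2\,\cN_\alpha(A,B;X)\le\cN^*_\alpha(X).
\end{equation}
By Proposition \ref{prop:star} and Lemma \ref{lem:frame}, formula \eqref{eq:main} holds for a given $\alpha\le1/24$ provided that $\cQ=o(\cM)$ for all fixed $\theta<4\alpha$ and $R$. Theorem \ref{thm:1} therefore follows from the next result.

\begin{proposition}\label{prop:Q1}
If $\theta<1/8$, then $\cQ\ll X^{3/8+\theta+\epsilon}$.
\end{proposition}

We first record that partners never come from identities.

\begin{lemma}\label{lem:section}
Let $X$ be large in terms of $E$ and $R$, and let $\bb$ be a partner of $\ba$. There are no $\phi,\psi\in\Q(x)$ with $F(\phi)=\psi^2F$ and $\phi(x(P_\ba))=x(P_\bb)$.
\end{lemma}

\begin{proof}
With $d=d(\ba)$, the map $(x,y)\mapsto(\phi(x),y\psi(x))$ would be a morphism $E_d\to E_d$ over $\Q$ commuting with $-1$. Since $\mathrm{End}_\Q(E_d)=\Z$, it has the form $P\mapsto mP+T$ with $2T=0$. Then $\hat h(P_\bb)=m^2\hat h(P_\ba)$. By \eqref{eq:height}, both heights lie between $\frac18\log X-O(1)$ and $\frac3{16}\log X+O(1)$. Hence $m=\pm1$, contrary to the definition of a partner.
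\end{proof}

\subsection{An auxiliary surface}
Let $\theta<1/8$. Fix lattices $\Lambda_1,\Lambda_2$ of levels $Y_1,Y_2\le X^\theta$, and put $g=\gcd(Y_1,Y_2)$. Let $\mathcal P$ be the set of pairs of partners $\ba=(x_1,t_1)\in\Lambda_1$ and $\bb=(x_2,t_2)\in\Lambda_2$ with $Y(\ba)=Y_1$ and $Y(\bb)=Y_2$. They give rational points of height $O(X^{5/16})$ on the surface
\[
S':\quad Y_2^2G(x_1,t_1)=Y_1^2G(x_2,t_2).
\]
The rescaling $(\ba,\bb)\mapsto(\ba/\sqrt{Y_1},\bb/\sqrt{Y_2})$ identifies $S'$ over $\overline\Q$ with the fixed smooth quartic surface $S:G(x_1,t_1)=G(x_2,t_2)$.

\begin{lemma}\label{lem:aux}
The set $\mathcal P$ lies on a surface that does not contain $S'$ and has degree
\[
M=\bigl\lceil X^{3/16+\epsilon}(Y_1Y_2)^{-1/4}g^{3/8}\bigr\rceil.
\]
\end{lemma}

\begin{proof}
The part of degree $M$ of $\Z[x_1,t_1,x_2,t_2]/(G(x_1,t_1)-G(x_2,t_2))$ is free of rank $s=2M^2+2$. A basis is given by the monomials not divisible by $x_2^3t_2$. Let $D$ be the determinant of the values of this basis at $s$ rescaled points of $\mathcal P$. It suffices to show that $D$ always vanishes, so suppose that $D\ne0$. Then $D^2\in\Q^\times$, and a change of $\Z$-basis only affects the sign of $D$. The rescaled coordinates are $O(X^{1/4})$, so
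\begin{equation}\label{eq:arch}
\sum_pv_p(D)\log p=\log|D|\le Ms\bigl(\tfrac14\log X+O(1)\bigr).
\end{equation}

Let $p\mid Y_1Y_2$ and $k_i=v_p(Y_i)$. By symmetry, assume that $k_1\ge k_2$. Choose a $\Z$-basis $\ell,\ell'$ of the linear forms in $x_1,t_1$ such that $Y_1^2\mid\ell$ on $\Lambda_1$. We compute $D$ in the basis $\ell^i\ell'^jm$, where $m$ is a monomial of degree $c=M-i-j$ in $x_2,t_2$ not divisible by $x_2^3t_2$. There are four such $m$ for each $c\ge3$. So each of $i,j,c$ has mean $M/3+O(1)$ over the basis. At a rescaled point, $\ell^i\ell'^jm$ has valuation at least $\frac32k_1i-\frac12k_1j-\frac12k_2c$. Hence $v_p(D)\ge\frac13Ms(k_1-k_2/2)-O(sk_1)$, and
\begin{equation}\label{eq:bad}
\sum_{p\mid Y_1Y_2}v_p(D)\log p\ge Ms\bigl(\tfrac13\log Y_1Y_2-\tfrac12\log g\bigr)-O(s\log X).
\end{equation}

If $p\nmid Y_1Y_2$, the rescaling multiplies $D$ by a $p$-adic unit, and $v_p(D)\ge0$. If moreover $p\nmid2\Delta$, then $S'$ is smooth modulo $p$ and has $p^2+O(p^{3/2})$ points over $\mathbb F_p$. Here we argue as in \cite{HB,Sa}. Each residue class of $S'(\Q_p)$ is parametrised by two coordinates in $p\Z_p$. So $\mu$ points in one class contribute to $v_p(D)$ at least the sum of the degrees of the first $\mu$ monomials in two variables, which is $\frac{2\sqrt2}3\mu^{3/2}-O(\mu)$. By convexity,
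\[
v_p(D)\ge\tfrac{2\sqrt2}3s^{3/2}\bigl(p^{-1}-O(p^{-3/2})\bigr)-O(s).
\]
Summing over such $p\le M$ gives
\begin{equation}\label{eq:good}
\sum_{p\nmid Y_1Y_2}v_p(D)\log p\ge Ms\bigl(\tfrac43\log M-O(\log\log X)\bigr).
\end{equation}
As $M\ge X^{1/8}$, the bounds \eqref{eq:arch}--\eqref{eq:good} imply
\[
\tfrac43\log M\le\tfrac14\log X-\tfrac13\log Y_1Y_2+\tfrac12\log g+O(\log\log X).
\]
This contradicts the choice of $M$.
\end{proof}

\subsection{Curves on the quartic surface}
For an irreducible curve $C$ on $S$ or $S'$ over $\overline\Q$, let $e$ be its degree. Let $e_1$ be the degree of the map $(x_1:t_1)$ on $C$, with $e_1=0$ if this map is constant. We call $C$ \emph{special} if $e\le4$ and $e_1\in\{1,2\}$.

\begin{lemma}\label{lem:special}
The surface $S$ contains finitely many special curves. Over all choices of $\Lambda_1$ and $\Lambda_2$, only $O(X^{5/16})$ vectors $\ba$ belong to a pair of $\mathcal P$ lying on a special curve.
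\end{lemma}

\begin{proof}
The line $L:x_1=t_1=0$ meets $S$ in four points. If a special curve $C$ is a plane quartic, its plane meets $L$ in a single point $O$, and $e_1=4-\mathrm{mult}_OC$. So $C$ is singular at $O$, and its plane is the tangent plane at one of the four points.

Any other special $C$ has arithmetic genus at most $1$, so $C^2\in\{-2,0\}$ on the K3 surface $S$. By the Hodge index theorem, there are finitely many possible classes. If $e\le2$, then $C^2=-2$ and the class determines $C$. If $e\ge3$, then $e_1<e$, so $C$ meets $L$. Distinct curves in such a class are disjoint, so at most four of them meet $L$. This proves finiteness.

The map $(u,v,w)=(x_1/t_1,x_2/t_2,t_1^2/t_2^2)$ sends $S$ to the surface $F(v)=w^2F(u)$, and it sends rescaled pairs to rational points. The pairs in question thus give rational points on finitely many fixed irreducible curves $\Gamma$ on which $u$ is nonconstant. We may assume that $\Gamma$ has infinitely many rational points, so it is defined over $\Q$. If $u$ has degree $1$ on $\Gamma$, then $v$ and $w$ are rational functions of $u$ away from finitely many points, and Lemma \ref{lem:section} leaves $O(1)$ pairs. Otherwise $u$ lies in a fixed thin set, and Proposition \ref{prop:known}(5) applies.
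\end{proof}

\begin{lemma}\label{lem:curve}
If $C\subset S'$ is not special, then $O((e^2+N_{Y_1}^{1/3})X^\epsilon)$ vectors $\ba$ belong to a pair of $\mathcal P$ lying on $C$.
\end{lemma}

\begin{proof}
The case $e_1=0$ is trivial. If $C$ is not defined over $\Q$, it has at most $e^2$ rational points by B\'ezout's theorem. Note that $N_{Y_1}\ge X^{3/8}$. If $e\ge5$, Proposition \ref{prop:known}(2) gives $O(e^2X^{5/(8e)+\epsilon})$ points. This is acceptable both for $e\le\log X$ and for $e>\log X$.

There remain the cases $(e,e_1)=(3,3),(4,4),(4,3)$. Choose an integer $c\ll1$ with $F(-c)\ne0$ such that $(x_2+ct_2)/t_1$ generates $\Q(C)$ over $\Q(x_1/t_1)$. Put $\tau=x_2+ct_2$. The projection $(x_1:t_1:\tau)$ has its centre outside $S'$. It therefore maps $C$ birationally onto a plane curve of degree $e$, whose equation has degree $e_1$ in $\tau$.

Write $\ba$ in a reduced basis of $\Lambda_1$. Since $\mu_2\le Y_1^2\le H_{Y_1}$, its coordinates are bounded by numbers $B_1,B_2\ge1$ with $B_1B_2\ll N_{Y_1}$. Proposition \ref{prop:known}(1), with $B_3\asymp X^{5/16}$ and $T\ge B_3^{e_1}$, gives the bound $O(N_{Y_1}^{1/e}B_3^{(e-e_1)/e^2}X^\epsilon)$. This suffices in all three cases, because $B_3^{1/16}\ll X^{1/32}\le N_{Y_1}^{1/12}$.
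\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q1}]
By Lemma \ref{lem:aux}, the set $\mathcal P$ lies on curves of total degree at most $4M$. Lemmas \ref{lem:special} and \ref{lem:curve} give
\begin{align*}
\cQ&\ll X^{5/16}+X^\epsilon\sum_{\Lambda_1,\Lambda_2}\bigl(M^2+MN_{Y_1}^{1/3}\bigr)\\
&\ll X^{4\epsilon}\sum_{Y_1,Y_2\le X^\theta}\Bigl(\frac{X^{3/8}g^{3/4}}{(Y_1Y_2)^{1/2}}+\frac{X^{17/48}g^{3/8}}{Y_1^{7/12}Y_2^{1/4}}\Bigr)
\ll X^{4\epsilon}\bigl(X^{3/8+\theta}+X^{17/48+7\theta/6}\bigr).
\end{align*}
The first term dominates for $\theta<1/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The lower bound in (1) follows from Theorem \ref{thm:1} by monotonicity. The upper bound in (1), and part (2), follow from \eqref{eq:upper} and Proposition \ref{prop:star}.

For (3), there is a rational $2$-isogeny from $y^2=x^3-4x$ to $y^2=x^3+x$. It passes to the twists and doubles canonical heights, so $\eta_d(1,0)\le\eta_d(-4,0)^2$. Hence $\cN_\alpha(1,0;X)\ge\cN_{\alpha/2-1/16}(-4,0;X)$. Since $x^3-4x$ has three factors, Theorem \ref{thm:1} concludes the proof.
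\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

In view of \eqref{eq:sandwich}, it suffices to prove the following.

\begin{proposition}\label{prop:Q2}
If $\lambda=3$ and $\theta<1/6$, then $\cQ\ll X^{1/2-c}$ for some $c>0$.
\end{proposition}

We suppose instead that $\cQ\ge X^{1/2-o(1)}$ along a sequence of values of $X$, which we freely replace by subsequences. All objects may depend on $X$, and \emph{bounded} means bounded independently of $X$.

\subsection{A box of twists}
Write $G=L_1L_2L_3L_4$ with integral linear forms, where $L_1=t$. Let $\mathbf w_i$ be a primitive vector with $L_i(\mathbf w_i)=0$. For $i\ne j$, the integer $L_j(\mathbf w_i)$ divides $\Delta$. Put $\nu=1/4-3\theta/2>0$ and $N=\lfloor X^\nu\rfloor$, so that $NY^2\le H_Y$ for $Y\le X^\theta$. We write $[N]=\{1,\dots,N\}$, and call a subset of $[N]^m$ \emph{$\delta$-dense} if it has at least $N^{m-\delta-o(1)}$ elements.

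By \eqref{eq:rho}, some lattice $\Lambda$ of level $Y\le X^\theta$ contains $N_YX^{-o(1)}$ vectors $\ba\in\cG$ that have $Y(\ba)=Y$ and have a partner. For such $\ba$ and $n\in[N]^4$, the vector $\ba-Y^2\sum_in_i\mathbf w_i$ is one of the $O(N_Y)$ vectors of $\Lambda$ of length $O(H_Y)$. By the pigeonhole principle, there are $\ba_0$ and a $0$-dense set $\cB\subset[N]^4$ with the following property. For $n\in\cB$, the vector
\[
\ba(n)=\ba_0+Y^2(n_1\mathbf w_1+\dots+n_4\mathbf w_4)
\]
lies in $\cG$, satisfies $Y(\ba(n))=Y$ and has a partner $\bb(n)$.

The point of this construction is that $L_i(\ba(n))$ does not depend on $n_i$. The polynomial $d(n)=G(\ba(n))/Y^2$ takes square-free values on $\cB$. Writing $P_{\bb(n)}=(\phi(n),\psi(n))$, we have
\begin{equation}\label{eq:curve}
d(n)\psi(n)^2=F(\phi(n)),
\end{equation}
and both $\phi(n)$ and $\psi(n)$ have height at most $X$.

A \emph{grid} of shape $k_1\times\dots\times k_m$ in a set $\cB'\subset[N]^m$ is an array $(n_{i,b})_{i\le m,\,b\le k_i}$ all of whose points $n_a=(n_{1,a_1},\dots,n_{m,a_m})$ lie in $\cB'$. If $\cB'$ is $\delta$-dense, then its grids form a $k_1\cdots k_m\delta$-dense set of arrays. This follows from H\"older's inequality, applied once in each coordinate.

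For $1\le m\le4$, a \emph{system of type $(m,r,\delta)$} consists of:
\begin{itemize}
\item fixed values of $n_{m+1},\dots,n_4$, and a $\delta$-dense set $\cB'\subset[N]^m$ contained in the corresponding slice of $\cB$;
\item a tuple $\mathbf f$ of at most $r$ functions $\cB'\to\Q$ with values of height at most $X$, each independent of at least one of $n_1,\dots,n_m$.
\end{itemize}
The system is \emph{algebraic} if there is a polynomial $\Psi$ over $\Q$ of bounded degree such that, for all $n\in\cB'$, the polynomial $\Psi(n,\mathbf f(n),T)$ is nonzero and vanishes at $T=\phi(n)$. It is \emph{rational} if there is a rational map $\Theta$ over $\Q$ of bounded degree such that, for all $n\in\cB'$, it is defined at $(n,\mathbf f(n))$ and takes the value $(\phi(n),\psi(n))$ there.

We shall construct an algebraic system with $m=4$ and then lower $m$ to $1$.

\subsection{An auxiliary polynomial}

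\begin{lemma}\label{lem:roth}
There is an algebraic system of type $(4,r,0)$, with $r$ an absolute constant.
\end{lemma}

\begin{proof}
Let $k=2000$, and consider multilinear forms $\Phi$ in $k^4$ binary vectors $\bb_a$, indexed by $a\in[k]^4$. They form a space of dimension $2^{k^4}$. Complete each $L_j$ to a $\Z$-basis $L_j,L_j'$ of the linear forms. For each $j$, expand $\Phi$ in the variables $L_j(\bb_a),L_j'(\bb_a)$. For each of the $4k^3$ axis-parallel lines $\ell\subset[k]^4$, we require every monomial of this expansion to contain at least $2k/5$ factors $L_j(\bb_a)$ with $a\in\ell$. By Hoeffding's inequality, the total number of linear conditions is at most $16k^3e^{-k/50}2^{k^4}<2^{k^4}$. We fix a nonzero solution $\Phi$ with integer coefficients, independent of $X$.

For $n\in\cB$, let $d_{ij}(n)$ be the product of the primes $p\nmid\Delta Y$ that divide $d(n)$, $L_i(\ba(n))$ and $L_j(\bb(n))$. These sixteen integers are pairwise coprime. Their product is the part of $d(n)$ prime to $\Delta Y$, which is $\gg X^{1-\theta}$. When only $n_i$ varies, the $d_{ij}(n)$ divide the fixed nonzero integer $L_i(\ba(n))$, so they take $X^{o(1)}$ values. For $i=1,\dots,4$ in turn, we keep on each line in direction $i$ only the points giving the most frequent value of $(d_{ij})_j$. The set $\cB$ remains $0$-dense, and $d_{ij}(n)$ is now independent of $n_i$.

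Take a grid of shape $k\times k\times k\times k$ in $\cB$. For a line $\ell\subset[k]^4$ in direction $i$, let $q_\ell$ be the common value of $\prod_jd_{ij}(n_a)$ for $a\in\ell$. By the choice of $\Phi$, the integer $I=\Phi((\bb(n_a))_a)$ satisfies
\begin{equation}\label{eq:roth}
q_\ell^{2k/5}\mid I\quad\text{for all }\ell,\qquad\prod_\ell q_\ell^{k}\gg X^{(1-\theta)k^4},\qquad I\ll X^{(1/4+\theta/2)k^4}.
\end{equation}

The $q_\ell$ are usually almost coprime. Indeed, $q_\ell$ divides $L_i(\ba(n_a))$ for $a\in\ell$, which is an affine function of three entries of the array with linear coefficients dividing $\Delta Y^2$. If $\ell'\ne\ell$, some entry occurs for $\ell'$ but not for $\ell$. Fix all the other entries. There are then $X^{o(1)}$ possibilities for $q=\gcd(q_\ell,q_{\ell'})$, and each confines the remaining entry to one class modulo $q$. So for fixed $\epsilon\in(0,1)$, at most $N^{4k-\epsilon+o(1)}$ grids have $\gcd(q_\ell,q_{\ell'})>N^\epsilon$ for some $\ell\ne\ell'$.

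The other grids form a $0$-dense set. For them, \eqref{eq:roth} shows that $I$ has a divisor $\gg X^{\frac25(1-\theta)k^4-O(\epsilon)}$. Since $\theta<1/6$, we have $\frac25(1-\theta)>\frac14+\frac\theta2$. Hence $I=0$ if $\epsilon$ is small enough.

Dehomogenising $\Phi$ gives a fixed nonzero polynomial vanishing at $(\phi(n_a))_a$. Some iterated partial derivative of it is a nonzero constant. So there are an iterated derivative $\Psi$, possibly of order zero, and an index $a$ such that $\Psi=0$ and $\partial_a\Psi\ne0$ for a $0$-dense set of grids. Fix all entries of the array other than those of $n=n_a$, in such a way that a $0$-dense set of $n$ remains. For $a'\ne a$, the value $\phi(n_{a'})$ is a function of $n$ that is independent of at least one coordinate. These functions give the required system.
\end{proof}

\subsection{Removing a variable}
Let $\mathcal A$ be a nonempty finite set depending on $X$, with a map to $\Q^l$ for a fixed $l$. Consider the $\Q$-irreducible varieties of bounded degree which, along a subsequence, contain the image of a positive proportion of $\mathcal A$. Choose one, $Z$, of least dimension, and shrink $\mathcal A$ accordingly. We call $Z$ an \emph{envelope}. By minimality, only $o(\#\mathcal A)$ elements map to any given proper closed subset of $Z$ of bounded degree. In particular, a polynomial of bounded degree that vanishes on the image of $\mathcal A$ vanishes on $Z$.

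The subvarieties of $\mathbb A^l$ of bounded degree lie in finitely many algebraic families (see \cite[Section 2]{ELV}). By Noetherian induction on these families, the generic properties of $Z$ used below hold outside a proper closed subset of bounded degree, and so at almost all elements of $\mathcal A$. For the same reason, if one coordinate on $Z$ is an algebraic or a rational function of some others, the relation can be taken of bounded degree.

\begin{lemma}\label{lem:rational}
Let $m\ge2$, $r\ge1$ and $0<\epsilon<1/2$. If there is an algebraic system of type $(m,r,\delta)$, then there is a rational system of type $(m,(r+2)k^4,k^4\delta+\epsilon)$. Here $k=\lceil Cr^2\log(1/\epsilon)\rceil$, and $C$ depends only on $\theta$.
\end{lemma}

\begin{proof}
The grids of shape $k\times\dots\times k$ in $\cB'$ form a $k^m\delta$-dense set. Attach to each grid its $mk$ entries and the values of $\mathbf f$ at its points. Each function omits a variable, so at most $D=(r+4)k^{m-1}$ coordinates are needed. Call them the base coordinates, and append the $k^m$ pairs $(\phi(n_a),\psi(n_a))$. We obtain a point with at most $l=(r+6)k^m$ coordinates and with projective height at most $X^l$.

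Let $Z$ be an envelope of these points. By the hypothesis and \eqref{eq:curve}, the field $\Q(Z)$ is algebraic over the subfield $K$ generated by the base coordinates. Thus $\dim Z\le D$.

Put $W=l^2(l+2)/(\nu\epsilon)$. If $\deg Z>W^D$, then $\dim Z\ge1$, and Proposition \ref{prop:known}(3) covers our points by $O(N^{\epsilon/l})$ proper subvarieties of bounded degree. We keep the one receiving the most grids and take a new envelope, which has smaller dimension. After at most $l$ such steps, we have a $(k^m\delta+\epsilon)$-dense set of grids whose envelope satisfies
\[
[\Q(Z):K]\le\deg Z\le W^D<2^{k^m}.
\]
The last inequality amounts to $(r+4)\log W<k\log2$, which holds if $C$ is large.

Now adjoin the $k^m$ pairs to $K$ one at a time. One of these extensions must be trivial. So for some $a$, and for almost all remaining grids, the pair $(\phi(n_a),\psi(n_a))$ is given by a rational function of the base coordinates and the other pairs. Fix the entries other than those of $n=n_a$, preserving the density. The values of $\mathbf f$ and the other pairs become functions of $n$, each independent of at least one coordinate. This is the required system.
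\end{proof}

\begin{lemma}\label{lem:alb}
Let $V\subset\mathbb A^l$ be a geometrically irreducible variety over $\Q$. The number of square-free $d$ for which there is a nonconstant rational map $V\dashrightarrow E_d$ over $\Q$ is bounded in terms of $\deg V$.
\end{lemma}

\begin{proof}
Let $\Alb V$ be the Albanese variety of a smooth projective model of $V$. Each map induces a nonzero element of $\mathrm{Hom}_{\overline\Q}(\Alb V,E)$ on which Galois acts through the character of $\Q(\sqrt d)$. Elements belonging to distinct $d$ are linearly independent, and the group has rank at most $4\dim\Alb V$. Finally, $\dim\Alb V$ is at most the genus of a general linear section of dimension one, which is at most $(\deg V)^2$.
\end{proof}

\begin{lemma}\label{lem:eliminate}
Let $m\ge2$ and $(r+1)\delta<1$. If there is a rational system of type $(m,r,\delta)$, then there is an algebraic system of type $(m-1,r(r+1),(r+1)\delta)$.
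\end{lemma}

\begin{proof}
Write $n=(n',u)$ with $u=n_m$. Split $\mathbf f$ into a tuple $\mathbf g(n')$ of functions independent of $u$ and a tuple $\mathbf h(n',u)$ of functions each independent of a coordinate of $n'$. The grids $(n',u_0,\dots,u_r)$ of shape $1\times\dots\times1\times(r+1)$ form an $(r+1)\delta$-dense set. Let $\mathbf h_b,\phi_b,\psi_b$ denote the values at $(n',u_b)$, and take an envelope $Z$ of the points
\[
\bigl(n',\mathbf g,(u_b,\mathbf h_b,\phi_b,\psi_b)_{0\le b\le r}\bigr).
\]
For $0\le j\le r+1$, put $\mathbf z_j=(n',(u_b,\mathbf h_b)_{b<j})$ and $K_j=\Q(\mathbf z_j)\subset\Q(Z)$. The transcendence degree of $K_j(\mathbf g)$ over $K_j$ lies in $[0,r]$ and does not increase with $j$. Choose $j\le r$ such that it is the same for $j$ and $j+1$.

We claim that $\phi_j$ is algebraic over $K_{j+1}$. Suppose not. For $i\in\{j,j+1\}$, let $Z_i$ be the closure of the projection of $Z$ to the coordinates $(\mathbf z_i,\mathbf g)$. For a given grid, let $V_i$ be the fibre of $Z_i$ over the value of $\mathbf z_i$. Then $\mathbf g(n')\in V_{j+1}\subset V_j$. By generic smoothness, for almost all grids the two fibres are smooth and of equal dimension at the rational point $\mathbf g(n')$. They then share a unique component $V$ through that point. It is geometrically irreducible, defined over $\Q$ and of bounded degree. As a component of $V_j$, it is determined by $(n',u_0,\dots,u_{j-1})$ alone.

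On the other hand, $V\subset V_{j+1}$, and the map $\Theta$ satisfies \eqref{eq:curve} identically on $Z_{j+1}$. So $\mathbf g\mapsto\Theta(n',u_j,\mathbf g,\mathbf h_j)$ is a rational map $V\dashrightarrow E_{d(n',u_j)}$ over $\Q$. Since $\phi_j$ is transcendental over $K_{j+1}$, its differential along the fibres is generically nonzero. The map is therefore nonconstant for almost all grids.

By Lemma \ref{lem:alb}, once $(n',u_0,\dots,u_{j-1})$ is given, these grids allow only boundedly many values of $d(n',u_j)$. The polynomial $u\mapsto d(n',u)$ has degree $3$, because $L_m(\ba(n))\neq0$. So there are boundedly many values of $u_j$. This contradicts $(r+1)\delta<1$ and proves the claim.

It remains to fix $u_0,\dots,u_r$, preserving the density, and to take $n_m=u_j$. The functions $\mathbf h(n',u_b)$ with $b\le j$ then form the required system.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q2}]
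Starting from Lemma \ref{lem:roth}, apply Lemmas \ref{lem:rational} and \ref{lem:eliminate} for $m=4,3,2$ in turn, always with the same $\epsilon$. All values of $r$ and $k$ that arise are bounded by a fixed power of $\log(1/\epsilon)$. So all values of $(r+1)\delta$ are at most $\epsilon(\log(1/\epsilon))^{O(1)}$. For small enough $\epsilon$ the lemmas therefore apply, and they yield an algebraic system of type $(1,r,\delta)$ with $\delta<1/2$.

The functions of this system are constant. So an envelope of the points $(n_1,\phi,\psi)$ is a curve on which $\phi$ and $\psi$ are algebraic over $\Q(n_1)$. If either had degree at least $2$, Proposition \ref{prop:known}(4) would allow only $N^{1/2+o(1)}$ values of $n_1$. Hence $\phi$ and $\psi$ agree with rational functions of $n_1$ for almost all remaining $n_1$, and these functions satisfy \eqref{eq:curve} identically.

As $n_1$ varies, $t=L_1(\ba(n))$ is constant, $x=x(P_{\ba(n)})$ is a nonconstant affine function of $n_1$, and $d(n)=t^4F(x)/Y^2$. Thus $\phi,\psi\in\Q(x)$ and $F(\phi)=(t^2\psi/Y)^2F(x)$. This contradicts Lemma \ref{lem:section}, and completes the proof of the proposition and of Theorem \ref{thm:2}.
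\end{proof}

\end{document}
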